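\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Orthogonality and the derivatives of iterated polynomials]
{Orthogonality and the value distribution of the derivatives of
iterated polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Okuyama's theorem that, for a polynomial $f$
of degree $d>1$ and any $a\in\bC\setminus\{0\}$, the solutions of
$(f^n)'=a$ equidistribute towards the equilibrium measure $\mu_f$.
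The proof combines Green's formula with the orthogonality of the
iterates in $L^2(\mu_f)$, and makes no use of Fatou components.
The same two tools show that, unless $f$ is conjugate to $z^d$, the zeros of
every asymptotically extremal sequence of polynomials on the filled-in
Julia set equidistribute towards $\mu_f$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a polynomial $f(z)=a_dz^d+\cdots\in\bC[z]$ of degree $d>1$,
with filled-in Julia set $K(f)$, Green function $g_f$, and equilibrium
measure $\mu_f$. By a theorem of Brolin \cite{Brolin}, the measures
$(f^n)^*\delta_a/d^n$ tend to $\mu_f$ for all $a\in\bC$, with one
exceptional value if $f$ is affinely conjugate to $z^d$.
Gauthier and Vigny \cite{GV} obtained the corresponding statement for the
derivatives $(f^n)'$ when $a$ lies outside a polar set, and
Okuyama \cite[Theorem 1]{Oku17} then showed that no nonzero value
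has to be excluded. The purpose of this note is to give a simpler
proof of this last result.

\begin{mainth}[Okuyama]\label{th:derivative}
If $f\in\bC[z]$ has degree $d>1$ and $a\in\bC\setminus\{0\}$, then
\begin{gather*}
 \frac{((f^n)')^*\delta_a}{d^n-1}\to\mu_f
 \quad\text{weakly on }\bP^1\text{ as }n\to\infty.
\end{gather*}
\end{mainth}

As in \cite{Oku17}, we show that every limit $u$ of the potentials
$(\log|(f^n)'-a|)/(d^n-1)$ equals $g_f$. This is easy outside $K(f)$, and
the whole difficulty is to rule out $u<0$ inside $K(f)$.
In \cite{Oku17}, Hartogs's lemma, normal families, and the
classification of cyclic Fatou components lead to a Siegel disk; the
dynamics there is linearized, and a lower bound is proved for the speed
of recurrence of the rotation. Okuyama and Vigny \cite{OV} extended the
theorem to derivatives of all orders, with a shorter treatment of orders
one and two, again by analyzing Siegel disks.
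Henriksen, Petersen, and Uhre \cite{HPU} gave a potential theoretic proof
under the additional assumption that the boundary of every bounded Fatou
component is $\mu_f$-null.

Our argument needs neither this analysis nor any additional assumption.
By Green's formula, every polynomial $P$ satisfies
\begin{gather*}
 \frac{2}{\pi}\int_{\bC}(g_f-u)|P'|^2\,\rd m_2\le\int_{\bC}|P|^2\,\rd\mu_f .
\end{gather*}
Take for $P$ the average of $k$ iterates from the subsequence defining
$u$. When $f$ is centered, the iterates are orthogonal in $L^2(\mu_f)$, so
the right side is $O(1/k)$. On the other hand, $P'$ tends to $a\neq0$ almost everywhere on
$\{u<g_f\}$ as $k\to\infty$. So this set is null.

The ingredients are classical. The orthogonality is due to Barnsley,
Geronimo, and Harrington \cite{BGH} (see also Pitcher--Kinney \cite{PK}).
The inequality is a one-sided form of the Littlewood--Paley identity,
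which corresponds to $f(z)=z^d$ and $u=\log|z|$. The reduction to the limits $u$,
and the estimates in Lemma \ref{th:outside}, follow \cite[\S3]{Oku17}.
What appears to be new is the use of the first two together to identify $u$.
The quantitative estimates of \cite{Oku17}, recently sharpened in
\cite{Oku26}, are independent of Theorem \ref{th:derivative} and are not
discussed here.

The method also gives the following complement, which is not used in the
proof of Theorem \ref{th:derivative}.

\begin{mainth}\label{th:extremal}
Suppose that $f\in\bC[z]$ has degree $d>1$ and is not affinely conjugate to
$z^d$. Let $(q_n)$ be a sequence of monic polynomials of degrees $N_n\ge1$
such that
\begin{gather}
 \limsup_{n\to\infty}\,\sup_{K(f)}|q_n|^{1/N_n}\le|a_d|^{-1/(d-1)}.
 \label{eq:extremal}
\end{gather}
Then $q_n^*\delta_0/N_n\to\mu_f$ weakly on $\bP^1$ as $n\to\infty$.
\end{mainth}

The right side of \eqref{eq:extremal} is the capacity of $K(f)$, so these
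are the \emph{asymptotically extremal} sequences on $K(f)$. For compact
sets with interior, such a conclusion requires some hypothesis, as
$q_n(z)=z^n$ on the unit disk shows; see Saff--Stylianopoulos \cite{SS}
and \cite{HPU} for sufficient conditions.
Theorem \ref{th:extremal} also yields the equidistribution theorems of
\cite{OV,Oku23} for higher order derivatives over $\bC$
(Remark \ref{th:higher}).

Section \ref{sec:background} lists the standard facts that we use.
Theorem \ref{th:derivative} is proved in Section \ref{sec:derivative}, and
Theorem \ref{th:extremal} in Section \ref{sec:extremal}.

\begin{notation}
We write $m_2$ for the Lebesgue measure on $\bC$, to which ``a.e.''\ always
refers, and $\|\cdot\|$ for the norm of $L^2(\mu_f)$.
Subharmonic functions are not allowed to be identically $-\infty$.
Preimages are counted with multiplicity, and $q^*\delta_a$ is the sum of
the Dirac measures at the solutions of $q=a$. We set
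$\rd\rd^c=\Delta/(2\pi)$, so that on $\bC$, for a non-constant polynomial $q$,
\begin{gather*}
 \rd\rd^c\log|q-a|=q^*\delta_a\quad\text{and}\quad
 \rd\rd^c|q|^2=\frac{2}{\pi}|q'|^2\,m_2 .
\end{gather*}
\end{notation}

\section{Background}\label{sec:background}

\subsection{Dynamics of polynomials}
For the following, see \cite[Chapter III]{Brolin} or
\cite[\S6.5]{Ransford}. The set $K(f)$ of points with bounded orbit is
compact, its complement in $\bC$ is connected, and $f^n\to\infty$ on that
complement. The limit
\begin{gather*}
 g_f=\lim_{n\to\infty}\frac{\log\max\{1,|f^n|\}}{d^n}
\end{gather*}
is locally uniform on $\bC$, and $g_f\circ f=d\cdot g_f$. The function $g_f$ is
continuous and subharmonic, vanishes on $K(f)$, and is positive and harmonic
on $\bC\setminus K(f)$. Moreover,
\begin{gather}
 g_f(z)=\log|z|+\frac{\log|a_d|}{d-1}+o(1)\quad\text{as }z\to\infty.
 \label{eq:infinity}
\end{gather}
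The measure $\mu_f=\rd\rd^cg_f$ on $\bC$ is a probability measure supported
in $K(f)$. It satisfies $f^*\mu_f=d\cdot\mu_f$, which means that for every
continuous $\phi:\bC\to\bC$,
\begin{gather}
 \int_{\bC}\phi\,\rd\mu_f
 =\int_{\bC}\frac{1}{d}\sum_{z\in f^{-1}(w)}\phi(z)\,\rd\mu_f(w).
 \label{eq:balanced}
\end{gather}
In particular, $\int\phi\circ f\,\rd\mu_f=\int\phi\,\rd\mu_f$.

\subsection{Subharmonic functions}
We use the usual compactness theorem \cite[Theorem 4.1.9(a)]{Hormander}.

\begin{theorem}\label{th:compact}
Let $(u_n)$ be a sequence of subharmonic functions on $\bC$ that is locally
uniformly bounded above and does not tend to $-\infty$ locally uniformly.
Then a subsequence converges in $L^1_{\loc}(\bC,m_2)$ to a subharmonic
function.
\end{theorem}

After a further extraction, the convergence also holds a.e. We also note
that if $u_n\to g_f$ in $L^1_{\loc}$ and the $\rd\rd^cu_n$ are probability
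measures on $\bC$, then $\rd\rd^cu_n\to\mu_f$ weakly on $\bP^1$. Indeed, the
convergence holds as distributions on $\bC$, and no mass escapes to $\infty$
since $\mu_f(\bC)=1$.

\section{Proof of Theorem \ref{th:derivative}}\label{sec:derivative}

Conjugating $f$ by a translation just translates all the measures
involved. So we assume that $f$ is \emph{centered}, that is, it has no term in
$z^{d-1}$. Then
\begin{gather}
 \sum_{z\in f^{-1}(w)}z=0\quad\text{for every }w\in\bC.\label{eq:centered}
\end{gather}

\begin{lemma}\label{th:orthogonal}
Let $Q\in\bC[z]$ satisfy $\sum_{z\in f^{-1}(w)}Q(z)=0$ for every $w\in\bC$.
Then the polynomials $Q\circ f^n$, $n\ge0$, are pairwise orthogonal in
$L^2(\mu_f)$, and all have norm $\|Q\|$. By \eqref{eq:centered}, this applies
in particular to the iterates $f^n$.
\end{lemma}

\begin{proof}
The norms agree because $\mu_f$ is invariant. For $n>\ell\ge0$, invariance
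and \eqref{eq:balanced} give
\begin{multline*}
 \int_{\bC}(Q\circ f^\ell)\,\overline{Q\circ f^n}\,\rd\mu_f
 =\int_{\bC}Q\cdot\overline{Q\circ f^{n-\ell}}\,\rd\mu_f\\
 =\int_{\bC}\biggl(\frac1d\sum_{z\in f^{-1}(w)}Q(z)\biggr)
 \overline{Q(f^{n-\ell-1}(w))}\,\rd\mu_f(w)=0.\qedhere
\end{multline*}
\end{proof}

\begin{lemma}\label{th:Green}
Let $u$ be subharmonic on $\bC$, with $u=g_f$ a.e.\ on $\bC\setminus K(f)$.
Then for every $P\in\bC[z]$,
\begin{gather*}
 \frac{2}{\pi}\int_{\bC}(g_f-u)|P'|^2\,\rd m_2\le\|P\|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Take a smooth compactly supported $\chi\ge0$ on $\bC$ that equals $1$ near
$K(f)$. Since $g_f-u$ vanishes a.e.\ outside $K(f)$, the left side equals
\begin{gather*}
 \int_{\bC}(g_f-u)\,\rd\rd^c(\chi|P|^2)
 =\int_{\bC}\chi|P|^2\,\rd\mu_f-\int_{\bC}\chi|P|^2\,\rd\rd^cu .
\end{gather*}
The first term on the right is $\|P\|^2$, and $\rd\rd^cu$ is a positive measure.
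\end{proof}

Now fix $a\in\bC\setminus\{0\}$ and set
\begin{gather*}
 u_n:=\frac{\log|(f^n)'-a|}{d^n-1},\quad\text{so that}\quad
 \rd\rd^cu_n=\frac{((f^n)')^*\delta_a}{d^n-1}\quad\text{on }\bC.
\end{gather*}

\begin{lemma}\label{th:outside}
We have $u_n\le g_f+o(1)$ uniformly on $\bC$, and $u_n\to g_f$ a.e.\ on
$\bC\setminus K(f)$, as $n\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:infinity}, the function $h:=\log|f'|-(d-1)g_f$ has a finite
limit at $\infty$, so $h\le C$ on $\bC$ for some $C>0$. The chain rule and
$g_f\circ f=d\cdot g_f$ give
\begin{gather*}
 \log|(f^n)'|=(d^n-1)g_f+\sum_{j=0}^{n-1}h\circ f^j .
\end{gather*}
Hence $|(f^n)'-a|\le(1+|a|)e^{(d^n-1)g_f+Cn}$, which is the first assertion.
For all but countably many $z\in\bC\setminus K(f)$, the orbit of $z$ avoids
the zeros of $f'$, and then the sequence $(h(f^j(z)))_j$ is bounded. For such
$z$ we get $\log|(f^n)'(z)|=(d^n-1)g_f(z)+O(n)\to+\infty$, and therefore
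$u_n(z)\to g_f(z)$.
\end{proof}

It suffices to prove that $u_n\to g_f$ in $L^1_{\loc}$. By
Lemma \ref{th:outside} and Theorem \ref{th:compact}, every subsequence of
$(u_n)$ has a further subsequence $(u_{n_j})$, $n_1<n_2<\cdots$, converging
in $L^1_{\loc}$ and a.e.\ to a subharmonic function $u$. We must show that
$u=g_f$ a.e. By Lemma \ref{th:outside}, $u\le g_f$ a.e.\ on $\bC$, with
equality a.e.\ outside $K(f)$. Put
\begin{gather*}
 P_k:=\frac{f^{n_1}+\cdots+f^{n_k}}{k},\quad k\ge1 .
\end{gather*}
By Lemma \ref{th:orthogonal}, $\|P_k\|^2=\|f\|^2/k$.

Almost every $z$ with $u(z)<g_f(z)$ lies in $K(f)$ and satisfies
$u_{n_j}(z)\to u(z)<0$. At such a point,
\begin{gather*}
 |(f^{n_j})'(z)-a|=\exp\bigl((d^{n_j}-1)u_{n_j}(z)\bigr)\to0
 \quad\text{as }j\to\infty,
\end{gather*}
and so the averages $P_k'(z)$ tend to $a$ as $k\to\infty$. Fatou's lemma and
Lemma \ref{th:Green} now give
\begin{gather*}
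 |a|^2\int_{\bC}(g_f-u)\,\rd m_2
 \le\liminf_{k\to\infty}\int_{\bC}(g_f-u)|P_k'|^2\,\rd m_2
 \le\frac{\pi}{2}\lim_{k\to\infty}\frac{\|f\|^2}{k}=0 .
\end{gather*}
Since $a\neq0$ and $g_f-u\ge0$ a.e., we conclude that $u=g_f$ a.e.\qed

\section{Proof of Theorem \ref{th:extremal}}\label{sec:extremal}

We again assume that $f$ is centered.

\begin{lemma}\label{th:unique}
Let $u\le g_f$ be subharmonic on $\bC$, with $u=g_f$ on
$\bC\setminus K(f)$. If $u\not\equiv g_f$, then $f(z)=a_dz^d$.
\end{lemma}

\begin{proof}
Since $u$ is upper semicontinuous, $g_f-u$ is bounded below by a positive
constant on some disk, say with center $z_0$. Lemma \ref{th:Green} and the
sub-mean value inequality for $|P'|^2$ give a constant $C_1$ such that
$|P'(z_0)|\le C_1\|P\|$ for all $P\in\bC[z]$. Applying this to
$(z-z_0)P(z)$, we find a constant $C_2$ such that
\begin{gather*}
 |P(z_0)|\le C_2\|P\|\quad\text{for all }P\in\bC[z].
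\end{gather*}
Let $Q$ be as in Lemma \ref{th:orthogonal}, and set $c_n:=Q(f^n(z_0))$.
The choice $P=\sum_{n=0}^k\overline{c_n}\,Q\circ f^n$ yields
$\sum_{n=0}^k|c_n|^2\le C_2^2\|Q\|^2$ for all $k$. Thus
\begin{gather}
 Q(f^n(z_0))\to0\quad\text{as }n\to\infty.\label{eq:orbit}
\end{gather}
For $Q(z)=z$, this says that $f^n(z_0)\to0$, so $f(0)=0$.
For $1\le\ell\le d-1$, the power sum $s_\ell:=\sum_{z\in f^{-1}(w)}z^\ell$
does not depend on $w$, by Newton's identities. So \eqref{eq:orbit} applies
to $Q(z)=z^\ell-s_\ell/d$, and shows that $s_\ell=0$. By Newton's identities
again, $f(z)=a_dz^d+f(0)=a_dz^d$.
\end{proof}

Given $(q_n)$ as in Theorem \ref{th:extremal}, we now set
\begin{gather*}
 u_n:=\frac{\log|q_n|}{N_n}+\frac{\log|a_d|}{d-1}.
\end{gather*}
By \eqref{eq:infinity}, $u_n-g_f$ extends subharmonically to
$\bP^1\setminus K(f)$, with the value $0$ at $\infty$. The maximum principle
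and \eqref{eq:extremal} give $u_n\le g_f+o(1)$ uniformly on $\bC$.
Fix $R>\max_{z\in K(f)}|z|$ and put $A:=\{R<|z|<2R\}$. The sub-mean value
inequality at $\infty$ gives $\int_A(u_n-g_f)\,\rd m_2\ge0$.

Hence Theorem \ref{th:compact} applies to every subsequence of $(u_n)$. Any
subharmonic limit $u$ satisfies $\int_A(u-g_f)\,\rd m_2\ge0$ and $u\le g_f$,
the latter a.e.\ and hence everywhere. So the subharmonic function
$u-g_f\le0$ on the domain $\bC\setminus K(f)$ attains the value $0$, and
therefore vanishes there identically. Since $a_dz^d$ is affinely conjugate to $z^d$,
Lemma \ref{th:unique} gives $u=g_f$ on $\bC$. Thus $u_n\to g_f$ in
$L^1_{\loc}$, and $q_n^*\delta_0/N_n=\rd\rd^cu_n\to\mu_f$ weakly on
$\bP^1$.\qed

\begin{remark}\label{th:higher}
Fix an integer $m\ge1$ and $a\in\bC$. For large $n$, the polynomial
$(f^n)^{(m)}-a$ has degree $N_n=d^n-m$, and its leading coefficient
$\gamma_n$ satisfies $|\gamma_n|^{1/N_n}\to|a_d|^{1/(d-1)}$. For every
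$\epsilon>0$, there is a neighborhood of $K(f)$ on which
$|f^n|\le e^{\epsilon d^n}$ for all large $n$. So by Cauchy's estimate,
$q_n:=((f^n)^{(m)}-a)/\gamma_n$ satisfies \eqref{eq:extremal}, and
\begin{gather*}
 \frac{((f^n)^{(m)})^*\delta_a}{d^n-m}\to\mu_f\quad\text{weakly on }\bP^1
\end{gather*}
whenever $f$ is not affinely conjugate to $z^d$. If $f(z)=a_dz^d$ and
$a\neq0$, the same holds because the zeros of $q_n$ are equally spaced on a
circle about $0$ whose radius tends to $|a_d|^{-1/(d-1)}$. This recovers
\cite[Theorem 1]{OV} and \cite[Theorem 1]{Oku23}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGH}
M.~F. Barnsley, J.~S. Geronimo, and A.~N. Harrington,
\emph{Orthogonal polynomials associated with invariant measures on Julia sets},
Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 381--384.

\bibitem{Brolin}
H.~Brolin, \emph{Invariant sets under iteration of rational functions},
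Ark. Mat. \textbf{6} (1965), 103--144.

\bibitem{GV}
T.~Gauthier and G.~Vigny,
\emph{Distribution of points with prescribed derivative in polynomial dynamics},
Riv. Mat. Univ. Parma \textbf{8} (2017), 247--270.

\bibitem{HPU}
C.~Henriksen, C.~L. Petersen, and E.~Uhre,
\emph{Value distributions of derivatives of $K$-regular polynomial families},
arXiv:2312.14655.

\bibitem{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I},
Springer, Berlin, 1983.

\bibitem{Oku17}
Y.~Okuyama,
\emph{Value distribution of the sequences of the derivatives of iterated polynomials},
Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), 563--574.

\bibitem{Oku23}
Y.~Okuyama,
\emph{Equidistribution of the zeros of higher order derivatives in polynomial dynamics},
arXiv:2309.03296.

\bibitem{Oku26}
Y.~Okuyama,
\emph{Selberg and Brolin on value distribution of complex dynamics},
arXiv:2602.08454.

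\bibitem{OV}
Y.~Okuyama and G.~Vigny,
\emph{Value distribution of derivatives in polynomial dynamics},
arXiv:1904.06858.

\bibitem{PK}
T.~S. Pitcher and J.~R. Kinney,
\emph{Some connections between ergodic theory and the iteration of polynomials},
Ark. Mat. \textbf{8} (1969), 25--32.

\bibitem{Ransford}
T.~Ransford, \emph{Potential theory in the complex plane},
Cambridge University Press, Cambridge, 1995.

\bibitem{SS}
E.~B. Saff and N.~Stylianopoulos,
\emph{On the zeros of asymptotically extremal polynomial sequences in the plane},
arXiv:1409.0726.

\end{thebibliography}

\end{document}
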